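# Arnold Tongues and the Devil's Staircase for Combustion Synthesis in a Periodic Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that pulsating fronts of the two-phase Stefan problem with kinetics lock to a weak periodic modulation of the medium. For harmonic modulation of amplitude $a$, the tongue with rotation number $n/m$ has width $K_{mn}a^m+O(a^{m+1})$. For generic data the tongues are dense, and the unlocked frequencies form a Cantor set of positive measure. Suitable weak periodic media produce chaotic fronts.

**Keywords:** free-interface problems, frequency locking, devil's staircase, Hopf bifurcation

## 1 Introduction

The purpose of this paper is to prove frequency locking for a sharp-interface model of solid combustion, and to describe the set of frequencies at which it occurs.

The model goes back to Matkowsky and Sivashinsky [2], who found that a steady front begins to pulsate as the activation energy grows. Its dynamics in a uniform medium has been studied numerically [3] and by formal weakly nonlinear expansions [4]. A rigorous bifurcation analysis of the one-phase version is given in [5].

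Frankel and Roytburd [1] (see also [6]) let the reactant concentration vary periodically in space. Their simulations showed locked, quasi-periodic and apparently chaotic fronts, and outlined one Arnold tongue. They asked whether the tongues are dense with a Cantor complement. Tongues and staircases were later computed for detonations [7], and slowly varying solids were treated by formal asymptotics [8]. Monneau and Weiss [9] constructed pulsating waves for a related singular limit with periodic concentration. We know of no earlier proof that any tongue of the present model is open.

We establish the following for the full free-interface problem.

- With Arrhenius kinetics, the Hopf bifurcation produces a stable pulsating front for every temperature ratio (Theorem 1).
- Weak modulation turns any stable pulsating front into an attracting torus of locked or quasi-periodic fronts (Theorem 2).
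- The width of each tongue has an asymptotic formula (Theorem 3).
- The question of [1] has an affirmative answer for weak modulation in three generic classes of data, two of them with Arrhenius kinetics (Theorem 4). This holds along the whole stable Hopf branch, apart from countably many parameter values.
- Some weak periodic media support a topological horseshoe (Theorem 5).

Several ideas are borrowed. The order $a^m$ for harmonic forcing is due to Arnold [10], and the general picture of a forced Hopf bifurcation is described by Gambaudo [11]. Producing chaos by kicks followed by long relaxation is the approach of Wang and Young, extended to parabolic equations with Lu [12]. General theory does not decide whether the tongues of a given equation are open. For that we show that infinitely many resonance coefficients are nonzero (Lemma 4).

## 2 Free-interface problem

We orient the axis so that the front moves to the right. The temperature $u$ and the interface $s$, with $s(0)=0$, satisfy
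$$
u_t=u_{xx}\quad(x\ne s(t)),\qquad u(x,0)=u_0(x),\tag{1}
$$
$$
\dot s=Z(s)\,g(u(s,t)),\qquad u_x^+-u_x^-=-\dot s .\tag{2}
$$
We take
$$
g(u)=e^{\alpha h(u-1)},\qquad Z(x)=\bigl(1+a\,z(\psi+\omega x)\bigr)^\nu .
$$
Here $h(\vartheta)=\vartheta+h_2\vartheta^2+\cdots$ is real analytic on $(-1,\infty)$, the profile $z$ is real analytic and $2\pi$-periodic, and $\nu>0$ is the concentration exponent of the rate law. Arrhenius kinetics with temperature ratio $\sigma\in[0,1]$ is
$$
h(\vartheta)=\frac{\vartheta}{1+\delta\vartheta},\qquad \delta=1-\sigma. \tag{3}
$$
The simulations in [1] use (3) with $\sigma=0.1$, $\alpha=4.5$, $\nu=1$ and $z=\cos$.

Since $\dot s>0$, the position of the front can serve as the evolution variable. Let $T(x)$ be the arrival time at $x$, let $q=T'$, and let $U(x)=u(x+\cdot\,,T(x))$. The phase space is the Hilbert space $\mathcal X$ with norm $\|e^{\eta/2}U(\eta)\|_{H^1(\mathbb R)}$.

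Let $G$ be the heat kernel and put $S(d,\tau)U=(G(\cdot,\tau)*U)(\cdot+d)$. Young's inequality gives $\|S(d,\tau)\|\le e^{\tau/4-d/2}$. By Duhamel's formula, (1)–(2) becomes
$$
U(x)=S(x,T(x))u_0+\int_0^xG\bigl(\cdot+x-y,\,T(x)-T(y)\bigr)dy,\qquad
q(x)=\frac1{Z(x)\,g\bigl(U(x)(0)\bigr)}.\tag{4}
$$

**Lemma 1.** *Suppose (4) has a solution on $[0,L]$, $L>0$, with positive interface temperature. Then it is unique, it persists for nearby data, and $U(L)$ is analytic in $(u_0,L,\psi,\alpha,a,\omega)$. For fixed $L$, the dependence on $Z\in C[0,L]$ is also analytic.*

*Proof.* Put $x=L\xi$, $y=L\xi'$, $d=\xi-\xi'$, and regard $q$ as an element of $C[0,1]$. Let $(q,L)$ range over a small complex neighborhood of the given pair. Both $x-y$ and $T(x)-T(y)$ are then $d$ times numbers close to a compact subset of $(0,\infty)$. Hence
$$
|\partial_\eta^jG(\eta+x-y,T(x)-T(y))|\le C d^{-(1+j)/2}e^{-c\eta^2/d}.
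$$
The integrand in (4) has $\mathcal X$-norm $O(d^{-3/4})$. So the expression for $U$ is holomorphic in $(q,L,u_0)$, with values in $C([0,1];\mathcal X)$.

Now vary $q$ by $\tilde q$. The interface temperature changes, to first order, by at most
$$
C\xi^{-3/4}\int_0^\xi|\tilde q|+C\int_0^\xi d^{-3/2}\Bigl(\int_{\xi'}^\xi|\tilde q|\Bigr)d\xi'
\le C'\int_0^\xi d^{-3/4}|\tilde q(\xi')|\,d\xi' .
$$
The linearized equation for $q$ is thus the identity plus a weakly singular Volterra operator, and is invertible. The implicit function theorem gives persistence and analyticity. The same estimate and Gronwall's inequality give uniqueness. ∎

For a periodic solution whose $q$ has mean less than $2$, the first term of (4) disappears as the starting point recedes to $-\infty$. Such solutions therefore correspond exactly to the periodic solutions of
$$
\log q+\log Z+\alpha h(\Theta[q]-1)=0,\qquad
\Theta[q](x)=\int_0^\infty G\Bigl(y,\int_{x-y}^xq\Bigr)dy. \tag{5}
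$$
We have $\Theta[1]=1$, and a change of variable gives
$$
\Theta[c\,q(\cdot/c)](x)=\Theta[q](x/c).\tag{6}
$$
Write $w(\lambda)=\sqrt{1+4\lambda}$, with positive real part, and $\kappa=(w-1)/2$.

**Lemma 2.** *For imaginary $\lambda_j$, the symmetric $k$-linear Taylor term of $\Theta[1+p]$ multiplies the product of the exponentials $e^{\lambda_jx}$ by*
$$
\frac1{k!\,\lambda_1\cdots\lambda_k}\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\frac{\kappa(\lambda_I)^{2k}}{w(\lambda_I)},\qquad \lambda_I=\sum_{j\in I}\lambda_j, \tag{7}
$$
*extended by continuity to $\lambda_j=0$. In particular, the linear term is $-H(\lambda)$, where $H=\dfrac{w-1}{w(w+1)}$.*

*Proof.* We must show that the sum equals $\int_0^\infty(\partial_t^kG)(y,y)\prod_j(1-e^{-\lambda_jy})\,dy$. Shifting the contour in the Fourier integral for $G$ gives
$$
(\partial_t^kG)(y,y)=\frac1{2\pi}\int_{\mathbb R}\bigl(-(\xi+i/2)^2\bigr)^ke^{-(\xi^2+1/4)y}d\xi .
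$$
The double integral converges absolutely. Integration in $y$ produces the factor $\sum_I(-1)^{|I|}(\xi^2+\frac14+\lambda_I)^{-1}=O(\xi^{-2k-2})$. Close the contour in the lower half-plane and add the residues at $\xi=-iw(\lambda_I)/2$. ∎

## 3 Dynamics of the unforced problem

For $Z\equiv1$ the traveling wave is the equilibrium $U_*=\min(1,e^{-\eta})$, $q=1$. The linearization of (4) about it is
$$
\tilde U(x)=S(x,x)\tilde u_0+\int_0^x\tilde q(y)\,S(x-y,x-y)U_*''\,dy,\qquad \tilde q(x)=-\alpha\tilde U(x)(0).
$$
Here $\|S(y,y)U_*''\|\le C(1+y^{-3/4})e^{-y/4}$, because $e^{\eta/2}U_*''$ is a finite measure. Thus $\tilde q$ solves a convolution equation with characteristic function
$$
\Delta(\lambda)=1-\alpha H(\lambda)=\frac{w^2+(1-\alpha)w+\alpha}{w(w+1)} .
$$
This recovers the known threshold [1,2]
$$
\alpha_c=2+\sqrt5,\qquad \omega_c=\tfrac12\sqrt{\alpha_c}.
$$
For $\alpha$ near $\alpha_c$ there are exactly two zeros, $\lambda(\alpha)$ and its conjugate. They are simple, with $\lambda(\alpha_c)=i\omega_c$ and $\operatorname{Re}\lambda=(\alpha^2-4\alpha-1)/8$. By the Paley–Wiener theorem [13], the linearized evolution is the rank-two contribution of these zeros plus an operator of norm $O(e^{-x/5})$.

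This spectral gap and Lemma 1 are the hypotheses of the center manifold theorem for semiflows [14, Section 2]. There is a two-dimensional, locally invariant, attracting manifold of any prescribed finite smoothness. By its stable foliation [15], nearby solutions are tracked exponentially by solutions on it. Let $A$ be the complex spectral coordinate, normalized so that $\tilde q=A+\bar A$ on the critical eigenspace. The flow on the manifold has the normal form
$$
A'=\lambda(\alpha)A-\ell|A|^2A+O(|\mu||A|^3+|A|^4),\qquad \mu=\alpha-\alpha_c. \tag{8}
$$
We call $h$ *supercritical* if $\operatorname{Re}\ell>0$. This is an open condition on $(h_2,h_3)$. We call a periodic front *stable* if the derivative of its return map in $\mathcal X$ has spectral radius less than $1$.

**Theorem 1.** *Arrhenius kinetics is supercritical for every $\sigma\in[0,1]$. For any supercritical $h$ and small $\mu>0$ there is a stable periodic front. The modulus $r$ of the first Fourier coefficient of $q$ and the spatial frequency $\Omega_0$ satisfy*
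$$
r^2=\frac{\sqrt5\,\mu}{4\operatorname{Re}\ell}+O(\mu^2),\qquad \Omega_0=\operatorname{Im}\lambda(\alpha)-r^2\operatorname{Im}\ell+O(\mu^2).
$$

*Proof.* Everything follows from (8) once $\ell$ is known. We find $\ell$ by a Lyapunov–Schmidt reduction, set up in the generality needed later.

Fix coprime positive integers $m,n$, put $\omega=n\Omega/m$ and $\xi=\Omega x/m$, and seek $q=1+p(\xi)$ of period $2\pi$. The left side of (5) is analytic in $(p,\log Z,\Omega,\alpha)$ on continuous periodic functions. At the threshold its linearization is the identity plus a compact operator, with kernel spanned by $e^{\pm im\xi}$. Let $P$ be the $m$-th Fourier coefficient of $p$. After solving for the modes other than $\pm m$, the $m$-th mode of (5) leaves one analytic complex equation $\mathcal B=0$.

Take $Z\equiv1$, and put $w_j=w(ij\omega_c)$ and
$$
\Lambda=\frac1{\Delta'(i\omega_c)}=\frac{w_1^2(w_1+1)}{4i\operatorname{Im}w_1}.
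$$
Translation invariance and comparison with the periodic orbits of (8) give
$$
\Lambda\mathcal B/P=i\Omega-\lambda(\alpha)+\ell|P|^2+\cdots,\tag{9}
$$
where the omitted terms are at least quadratic in $(\Omega-\omega_c,\mu,|P|^2)$.

For (3), set $\epsilon=\delta/\alpha_c$ and $y=\alpha_c(\Theta-1)$. Equation (5) reads
$$
\log(1+p)+y-\epsilon y^2+\epsilon^2y^3-\cdots=0 .
$$
Write $p=p_0+(Pe^{i\Omega x}+QP^2e^{2i\Omega x}+\text{c.c.})+\cdots$, and put
$$
b_j=\frac{\kappa(ij\omega_c)^2}{i\omega_c},\qquad M=\alpha_cH(2i\omega_c).
$$
Using (7) and $\alpha_cb_1=w_1$, the relevant harmonics of $y$ are
$$
\begin{aligned}
y_0&=2\operatorname{Re}b_1\,|P|^2,\qquad y_2=(-MQ+Mb_2-b_1)P^2,\\
y_1&=-P+\bigl[(Mb_2-i\operatorname{Im}b_1)Q+\tfrac32b_1^2-\tfrac12\bar b_1^2-Mb_2^2\bigr]P|P|^2 .
\end{aligned}
$$
We have left out the terms in $p_0P$. By (6), their total effect is to replace $\Delta(i\Omega)$ by $\Delta(i\Omega(1+p_0))/(1+p_0)$. The zeroth and second harmonics of the equation give
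$$
p_0=(1+2\epsilon-2\operatorname{Re}b_1)|P|^2,\qquad Q=\frac{\frac12+\epsilon+b_1-Mb_2}{1-M}.
$$
The first harmonic then gives $\ell=\Lambda C_3+i\omega_c(1+2\epsilon-2\operatorname{Re}b_1)$, where
$$
C_3=1+\tfrac32b_1^2-\tfrac12\bar b_1^2-Mb_2^2+(D-2\epsilon)Q+(1+4\operatorname{Re}b_1)\epsilon-\epsilon^2,
\qquad D=Mb_2-i\operatorname{Im}b_1-1 .
$$
All these constants are explicit radicals. Their rounded values are
$$
b_1=0.3820+0.3003i,\quad b_2=1.0722+0.5615i,\quad M=0.8641-0.2138i,
$$
$$
D=0.0465-0.0444i,\quad \Lambda=2.3680+0.5145i,
$$
and they yield
$$
\begin{aligned}
Q&=(-0.201+0.642i)+(2.118-3.331i)\epsilon,\\
C_3&=(0.097-0.364i)+(2.880-1.533i)\epsilon-(5.235-6.662i)\epsilon^2,\\
\ell&=(0.42-0.57i)+(7.61-0.09i)\epsilon-(15.82-13.08i)\epsilon^2 .
\end{aligned}
$$
Since $0\le\epsilon<1/4$, we have $\operatorname{Re}\ell>0.4$. ∎

By Lemma 1, stable fronts continue analytically in $\alpha$. We denote by $(\alpha_c,\alpha_1)$ the maximal interval on which the Hopf branch continues as a family of stable fronts.

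## 4 Frequency locking

### 4.1 Locked and quasi-periodic fronts

**Theorem 2.** *Let $\gamma$ be any stable periodic front of the unforced problem, with spatial frequency $\Omega_0$. Let $J\subset(0,\infty)$ be a compact interval. There is $a_0>0$ such that the following hold for $|a|\le a_0$ and $\omega\in J$.*

1. *Every solution starting near $\gamma$ is global and approaches a solution on an invariant two-torus in the $(\psi,U)$ space.*
2. *The mean number $R(a,\omega)$ of medium periods per oscillation is the same for all these solutions. It is continuous, nondecreasing in $\omega$, and equal to $\omega/\Omega_0+O(a)$.*
3. *If $R=n/m$, each solution approaches a front that repeats after $n$ periods and $m$ oscillations. If $R$ is irrational, the fronts on the torus are quasi-periodic in $x$.*
4. *In any interval where $R(a,\cdot)$ is nonconstant, it is irrational on a set of positive measure.*

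*Proof.* Choose a hyperplane transverse to $\gamma$, with coordinate $Y$ vanishing on $\gamma$. By Lemma 1, the return map
$$
\mathcal R(\psi,Y)=\bigl(\psi+\omega L(\psi,Y),\ N(\psi,Y)\bigr)
$$
is analytic in all variables and parameters. At $a=0$, neither $L$ nor $N$ depends on $(\psi,\omega)$. In an equivalent norm, $\|\partial_YN\|\le\theta<1$ on a small ball.

The graph transform therefore preserves graphs over $\psi$ with Lipschitz constant $C|a|$ and contracts them by the factor $\theta+O(a)$. The induced map of $\psi$ has derivative $1+O(a)$. For small $a$ we have $(\theta+O(a))(1+O(a))^4<1$. Under this rate condition, the invariant graph theorem [16] gives an attracting graph $Y=\Sigma(\psi,a,\omega)$, jointly $C^4$, with asymptotic phase. On it, $\mathcal R$ is a circle diffeomorphism with lift
$$
F(\psi)=\psi+2\pi\omega/\Omega_0+O(a),\qquad \partial_\omega F=2\pi/\Omega_0+O(a)>0 .\tag{10}
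$$
Its suspension is the torus, and $R$ is its rotation number. Statements 2 and 3 follow from the theorems of Poincaré and Denjoy [17].

Statement 4 is Herman's theorem [18]: along a $C^1$ path of $C^3$ circle diffeomorphisms with nonconstant rotation number, irrational rotation numbers occur for a set of parameters of positive measure. ∎

Let $I_{n/m}=\{\omega:R=n/m\}$, with $m,n$ coprime. This interval is the section of an Arnold tongue at height $a$. We apply Theorem 2 on a slightly larger interval $J'$. We then decrease $a_0$ so that $R$ is nonconstant on $J$, and so that every tongue meeting $J$ for some $|a|\le a_0$ stays inside $J'$ for all $|a|\le2a_0$.

The range of validity of a bifurcation expansion depends on $(m,n)$. The next lemma lets us treat all resonances on one range of parameters.

**Lemma 3.** *(a) For fixed $\alpha$, the width $|I_{n/m}|$ vanishes either for all $a\in[0,a_0]$ or for finitely many.*

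*(b) For each $j$, the set of $\alpha\in(\alpha_c,\alpha_1)$ such that $|I_{n/m}|=O(a^j)$ as $a\downarrow0$ is either the whole interval or discrete. For $\alpha$ in this set, $|I_{n/m}|=Ka^j+O(a^{j+1})$ for some $K\ge0$.*

*Proof.* By (10), for each $\psi$ there is a unique $\omega=\omega_*(\psi,a,\alpha)$ with $F^m(\psi)=\psi+2\pi n$. The interval $I_{n/m}$ is the range of $\omega_*(\cdot,a,\alpha)$.

The pair $(\omega,Y)=(\omega_*,\Sigma)$ solves the analytic system $\mathcal R^m(\psi,Y)=(\psi+2\pi n,Y)$. In the coordinate $Y-\Sigma$, the derivative of this system with respect to $(\omega,Y)$ is triangular. Its diagonal blocks are $\partial_\omega F^m>0$ and a contraction minus the identity. Hence $\omega_*$ is analytic, although $\Sigma$ need not be.

The width vanishes exactly when $\partial_\psi\omega_*$ vanishes for all $\psi$, which proves (a). The width is $O(a^j)$ exactly when the Taylor coefficients of $\omega_*$ in $a$ of order below $j$ are independent of $\psi$. Locally these are analytic equations in $\alpha$, and the condition on the width does not depend on the chosen hyperplane. Connectedness gives (b), with $K$ the oscillation of the $j$-th coefficient. ∎

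### 4.2 Widths of the tongues

From now on $h$ is supercritical. For $z=\cos$, write $az=Xe^{in\xi}+\bar Xe^{-in\xi}$ in the reduction of Section 3. Define $c_{mn}$ as the coefficient of $X^m\bar P^{n-1}$ in $\mathcal B$ at $(\Omega,\alpha)=(\omega_c,\alpha_c)$. It is obtained from (5) and (7) by a finite recursion.

**Theorem 3.** *Let $z=\cos$. For every $\alpha\in(\alpha_c,\alpha_1)$,*
$$
|I_{n/m}|=K_{mn}(\alpha)\,a^m+O(a^{m+1}).
$$
*As $\alpha\downarrow\alpha_c$,*
$$
K_{mn}=\frac{n}{m\,2^{m-1}}\,\frac{|\Lambda\ell|}{\operatorname{Re}\ell}\;r^{n-2}\bigl(|c_{mn}|+O(r^2)\bigr).\tag{11}
$$
*If $c_{mn}\ne0$, then $K_{mn}>0$ outside a discrete subset of $(\alpha_c,\alpha_1)$.*

*Proof.* By translation in $\xi$, a monomial $P^k\bar P^{k'}X^j\bar X^{j'}$ can occur in $\mathcal B$ only if $m(k-k'-1)+n(j-j')=0$. In particular $m$ divides $j-j'$. With $X=a/2$ and $P=\rho e^{i\chi}$, this gives
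$$
\mathcal B/P=\mathcal B_0(\rho^2,\Omega,\alpha,a^2)+(a/2)^m\rho^{n-2}\bigl(c\,e^{-in\chi}+\rho^2c'e^{in\chi}\bigr)+O(a^{m+1}).
$$
Here $c,c'$ are analytic in $(\rho^2,\Omega,\alpha)$, and $c=c_{mn}$ at the threshold.

Fix a small $\mu>0$. By (9), the derivatives of $\Lambda\mathcal B_0$ in $\rho^2$ and $\Omega$ at the unforced front are $\ell+O(r^2)$ and $i+O(r^2)$. These are independent over $\mathbb R$, so for small $a$ we can solve for $(\rho,\Omega)$ in terms of $\chi$.

The resulting fronts are periodic and close to $\gamma$, so they lie on the torus. Conversely, every $n/m$-periodic front on the torus arises this way. Thus $I_{n/m}$ is the range of $n\Omega(\chi)/m$.

Adding a small term $E$ to (9) shifts $\Omega$ by $-\operatorname{Im}(\bar\ell E)/\operatorname{Re}\ell+O(r^2|E|)$ to first order. Taking $E=\Lambda(a/2)^mr^{n-2}(c_{mn}e^{-in\chi}+O(r^2))$ and varying $\chi$ gives (11). Lemma 3(b), with $j=m$ and $j=m+1$, extends the other assertions to the whole branch. ∎

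Clearly $c_{11}=\nu$, so the principal tongue is always open near the threshold. For $\sigma=0.1$ and $\nu=1$ we have $\ell\approx1.32$, and to leading order
$$
\Omega_0\approx1.03+0.12\mu,\qquad K_{11}\approx3.7\,\mu^{-1/2}.
$$
Extrapolated to $\alpha=4.5$, these give a tip near $\omega=1.06$ and a width near $7a$. This is consistent with the lower part of Table 1 in [1], although the extrapolation is not covered by the theorem.

For Arrhenius kinetics, the harmonics computed in Section 3 also give
$$
c_{12}=-\nu\,\frac{D-2\epsilon M}{1-M}.
$$
This never vanishes, because $D/M$ is not real.

### 4.3 The devil's staircase

Let $\Gamma_n$ be the coefficient of $\bar P^{n-1}$ in the linear response of $\mathcal B$, at the threshold, to a term $e^{in\Omega x}$ in $\log Z$. It does not depend on $m$, and $c_{1n}=\nu\Gamma_n$.

**Lemma 4.** *For Arrhenius kinetics with transcendental $\sigma$, infinitely many $\Gamma_n$ are nonzero.*

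*Proof.* Since $h_k=(-\delta)^{k-1}$, the recursion and (7) show that $\Gamma_n$ is a polynomial in $\delta$, of degree at most $n-1$, with algebraic coefficients. It suffices to show that the coefficient of $\delta^{n-1}$ is nonzero for infinitely many $n$.

*Step 1: the leading coefficient.* Replace $p$ and $\log Z$ by $p/\delta$ and $f/\delta$, multiply (5) by $\delta$, and let $\delta\to\infty$ coefficient by coefficient. The limit is
$$
p+f+\alpha_c(1-1/V)=0,\qquad V=1-H(\partial_x)p .\tag{12}
$$
The number we seek is the analogue of $\Gamma_n$ for (12). Write $H_k=H(ik\omega_c)$. Then $H_k\neq0$ for $k\ne0$, and $\alpha_cH_k=1$ only for $k=\pm1$.

Treat $P$ and $\bar P$ as independent, and set $P=0$, $f=0$. Then $V$ is a formal power series in $\zeta=\bar Pe^{-i\omega_cx}$, with $V=1-\zeta/\alpha_c+\cdots$. By (12) its coefficients satisfy
$$
V_k=-\alpha_cH_{-k}\,(1/V)_k,\qquad k\ge1. \tag{13}
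$$
Put $W=V^{-2}$. Let $\tilde p_j\bar P^{n-j}$ be the $j$-th harmonic of the linear response to $f=e^{in\omega_cx}$, where $\tilde p_1=0$. The $j$-th harmonic of the linearized left side of (12) has coefficient
$$
E_j=\tilde p_j+\mathbf 1_{j=n}-\alpha_c\sum_{k=j}^nW_{k-j}H_k\tilde p_k .
$$
We have $E_2=\dots=E_n=0$, and $E_1$ is the required number. Define $\Psi=\sum_{k\ge1}\Psi_k\zeta^k$ recursively by
$$
\Psi_1=1,\qquad \Psi_k=\alpha_cH_k\,(W\Psi)_k .\tag{14}
$$
All terms in $\tilde p$ cancel in $\sum_{j=1}^n\Psi_jE_j$, so $E_1=\Psi_n$.

*Step 2: $\Psi$ is not a polynomial.* Suppose it is. By (14), $W\Psi$ is then a polynomial too. Hence $V^2$ is a nonconstant rational function equal to $1$ at the origin. Let $\zeta_1,\dots,\zeta_s$ be those of its zeros and poles that are nearest the origin. Near $\zeta_j$, the function $V$ is $(1-\zeta/\zeta_j)^{e_j}$ times a nonvanishing analytic function, where $2e_j$ is a nonzero integer.

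By Darboux's method [19], $(V^{\pm1})_k$ has a complete asymptotic expansion
$$
\sum_j\zeta_j^{-k}k^{\mp e_j-1}\bigl(d_{j0}^\pm+d_{j1}^\pm k^{-1}+\cdots\bigr),
$$
with $d_{j0}^\pm\ne0$ whenever $\pm e_j<0$. Also, $H_{-k}$ is $k^{-1/2}$ times a series in $k^{-1/2}$ with nonzero constant term. Expansions of this kind are unique, because the $\zeta_j$ are distinct and have equal modulus. So (13) must hold for the contribution of each $\zeta_j$ separately. Drop the common factor $\zeta_j^{-k}$.

- If $e_j<0$, the left side has exact order $k^{|e_j|-1}$, while the right side is $O(k^{-|e_j|-3/2})$.
- If $e_j>0$, the right side has exact order $k^{e_j-3/2}$, while the left side is $O(k^{-e_j-1})$. This forces $e_j\le1/4$, whereas $e_j\ge1/2$.

Both cases are impossible. ∎

In particular, Arrhenius kinetics with transcendental $\sigma$ has infinitely many open tongues $n/1$ in the medium $Z=1+a\cos\omega x$, for all but countably many $\alpha\in(\alpha_c,\alpha_1)$. We now come to the main result.

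**Theorem 4.** *Assume one of the following.*

1. *$z=\cos$, $\nu$ is arbitrary, and $h$ is supercritical and generic. Here generic means that each $h_N$, $N\ge2$, avoids a set of at most $N$ values determined by $\nu,h_2,\dots,h_{N-1}$.*
2. *$z=\cos$, the kinetics is Arrhenius with transcendental $\sigma$, and $\nu$ lies outside a countable set depending on $\sigma$.*
3. *The Fourier coefficients $z_m$, $m\ge1$, are all nonzero, the kinetics is Arrhenius with transcendental $\sigma$, and $\nu$ is arbitrary.*

*Then for all but countably many $\alpha\in(\alpha_c,\alpha_1)$, every $J$, and all but countably many $a\in(0,a_0]$, the function $R(a,\cdot)$ is a devil's staircase on $J$. That is, the interiors of the locking intervals are dense in $J$ and their complement is a Cantor set. This Cantor set has positive Lebesgue measure. In case 1 every rational tongue is open, with width of exact order $a^m$.*

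Kinetics as in case 1 can be obtained from (3) by adding an arbitrarily small entire function. Profiles as in case 3 can be taken arbitrarily close to the cosine.

*Proof.* We first find a dense set $\mathcal D$ of positive rationals whose widths do not vanish identically in $a$ when $\alpha$ is close to $\alpha_c$. How close may depend on the rational.

*Case 1.* We know that $c_{11}\ne0$. Otherwise let $N=m+n-1\ge2$. The coefficient $h_N$ enters $c_{mn}$ only through the $N$-th power of the linear part of $\Theta-1$. Therefore
$$
c_{mn}=\alpha_ch_N\binom Nm\Bigl(\frac{\nu H(in\omega_c/m)}{\Delta(in\omega_c/m)}\Bigr)^{m}\Bigl(-\frac1{\alpha_c}\Bigr)^{n-1}+(\text{a function of }\nu,h_2,\dots,h_{N-1}).
$$
The factor multiplying $h_N$ is nonzero, and there are at most $N$ pairs $(m,n)$ for each $N$. So all $c_{mn}$ are nonzero for generic $h$. By Theorem 3, $\mathcal D$ can be all the positive rationals.

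In the other two cases let $\mathcal D=\{n/m:\Gamma_n\ne0,\ \gcd(m,n)=1\}$. The reduced fractions $m/n$ with a given denominator $n$ become dense as $n\to\infty$. So $\mathcal D$ is dense by Lemma 4.

*Case 2.* With $\bar X=0$ we have $\log Z=\nu\sum_{j\ge1}(-1)^{j-1}X^je^{ijn\xi}/j$. Hence $c_{mn}$ is a polynomial in $\nu$, with linear term $(-1)^{m-1}\nu\,\Gamma_n/m$. For $n/m\in\mathcal D$ it has finitely many roots. Exclude all these roots and apply Theorem 3.

*Case 3.* Repeat the proof of Theorem 3 to first order in $a$. By translation invariance, only the harmonics $z_{jm}$ contribute to $\mathcal B/P$, and they carry the factor $e^{-ijn\chi}$. The term with $j=1$ has coefficient $a\nu z_mr^{n-2}(\Gamma_n+O(r^2))$. The term with $j=-1$ has coefficient $O(ar^n)$. Thus $\partial_a\Omega$ at $a=0$ has a nonzero $n$-th Fourier coefficient in $\chi$, and the width has exact order $a$.

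By Lemma 3(b), each rational in $\mathcal D$ keeps a width that is not identically zero for all $\alpha$ outside a discrete set. Remove the union of these sets. For any remaining $\alpha$, Lemma 3(a) shows that each such tongue closes at only finitely many $a$. Remove these countably many values too.

Now take any subinterval of $J$. If $R$ is nonconstant on it, the interior of its range contains a point of $\mathcal D$, so the subinterval contains a nondegenerate locking interval. If $R$ is constant on it, the constant is rational, because a strictly increasing family of circle diffeomorphisms takes each irrational rotation number only once [17]. This proves density.

The complement is the set where $R|_J$ is not locally constant. It is closed and nowhere dense, and it has no isolated points because $R$ is continuous. It has positive measure by Theorem 2. ∎

### 4.4 Chaotic fronts

**Theorem 5.** *Let $h$ be supercritical. For every small $\mu>0$ there are a smooth periodic medium with $|Z-1|\le C\sqrt\mu$ and sets $N_0,N_1\subset\mathcal X$, at positive distance from each other, with the following property. For every sequence $(i_j)\in\{0,1\}^{\mathbb N}$, some global solution has its profile in $N_{i_j}$ after $j$ periods, for all $j$.*

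*Proof.* Parametrize the stable front by its phase, so that $A(\gamma(\phi))=re^{i\phi}+O(r^2)$. Let $\Pi$ be the asymptotic phase, a continuous map from the open basin of $\gamma$ to the circle. Put
$$
\beta=\operatorname{Im}\ell/\operatorname{Re}\ell,\qquad \Pi_0(B)=\arg B-\beta\log|B| .
$$

*Step 1: the phase.* Fix $C>1$, and suppose $\|U-U_*\|\le Cr$ and $|A(U)|\ge r/C$. We claim that $U$ lies in the basin and that $\Pi(U)=\Pi_0(A(U)/r)+o(1)$ uniformly as $\mu\to0$.

The solution through $U$ is tracked by one on the center manifold with initial coordinate $A(U)+o(r)$. By (8), $B=A/r$ satisfies
$$
B'=i\Omega_0B+r^2\ell(1-|B|^2)B+O(r^3),
$$
with the error bounded in $C^1$. It follows that $\Pi_0(B)'=\Omega_0+O(r^3)$. Take $\Pi_0$ as the independent variable. The radial distance to the cycle then decays exponentially, at a rate of order $r^2$. The total phase lag relative to the cycle is therefore $O(r^3/r^2)$, which proves the claim.

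*Step 2: defects.* Given $c>0$ with $c\ne1$, choose a smooth $Z-1=O(r)$, supported in $(0,1)$, with
$$
-\Lambda\int_0^1(Z-1)e^{-i\omega_cx}dx=cr .
$$
By Lemma 1 and the residue of $1/\Delta$ at $\lambda$, crossing this defect sends $A$ to $e^{i\omega_c}(A+cr)+O(r^2)$. By Step 1 its effect on the phase converges uniformly, up to a rotation, to
$$
f_c(\phi)=\Pi_0(e^{i\phi}+c).
$$
A uniform stretch of the medium supplies any desired rotation.

*Step 3: folding and stretching.* The map $f_2$ is nonconstant and has degree zero. So there are disjoint short closed arcs $I_0,I_1$ whose images both contain a neighborhood of one point $v$. For small $c$,
$$
f_c(\phi)=\phi-c(\sin\phi+\beta\cos\phi)+O(c^2)
$$
is a diffeomorphism with one repelling and one attracting fixed point.

Apply $f_2$, rotate $v$ to the repelling point, apply $f_c$ many times, and rotate the attracting point out of $I_0\cup I_1$. The resulting map $f$ stretches each $I_i$ across an arc that contains $I_0\cup I_1$ in its interior. This property survives small uniform perturbations. It therefore holds, for small $\mu$, for the corresponding composition $f_\mu$ of the true phase maps.

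*Step 4: the medium.* Let one period consist of these defects, separated and flanked by uniform stretches. Lengthen each stretch by a large multiple of $2\pi/\Omega_0$, which does not change $f_\mu$. On a fixed thin neighborhood $\mathcal V$ of $\gamma$, the period map is then as close as we wish to $\gamma\circ f_\mu\circ\Pi$. In particular it maps $\mathcal V$ into itself.

Put $N_i=\{U\in\mathcal V:\Pi(U)\in I_i\}$. Consider any path in $N_i$ along which $\Pi$ crosses $I_i$. Its image contains subpaths that cross $N_0$ and $N_1$ in the same sense. As in [20], each sequence $(i_j)$ thus determines nested compact parameter intervals on an initial path. A point of their intersection gives the required solution. ∎

## 5 Concluding remarks

Locked, quasi-periodic and chaotic fronts, the three regimes reported numerically in [1], all occur in problem (1)–(2). For generic data and weak modulation, the tongues have the dense structure that [1] asked about.

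Three points remain open.

- For the particular combination of Arrhenius kinetics, $z=\cos$ and $\nu=1$, we have opened the tongues $1/1$ and $2/1$ for every $\sigma$, and infinitely many tongues for transcendental $\sigma$. We have not proved that they are dense. Theorem 4 gives density after an arbitrarily small change of the kinetics or, for transcendental $\sigma$, of the exponent or the profile.
- We have no explicit lower bounds for $a_0$ and $\alpha_1$. The inequality $\alpha_1>4.5$ at $\sigma=0.1$ is suggested by the simulations in [1], but is not proved here.
- The chaotic media of Theorem 5 have long periods and are not harmonic. Chaos in a purely harmonic medium is still only a numerical observation.

## References

1. M. Frankel, V. Roytburd, Frequency locking for combustion synthesis in a periodic medium, *Phys. Lett. A* 329 (2004), 68–75; arXiv:nlin/0312063.
2. B. J. Matkowsky, G. I. Sivashinsky, Propagation of a pulsating reaction front in solid fuel combustion, *SIAM J. Appl. Math.* 35 (1978).
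3. M. Frankel, V. Roytburd, G. Sivashinsky, Complex dynamics generated by a sharp interface model of self-propagating high-temperature synthesis, *Combust. Theory Model.* 2 (1998).
4. Y. Yang, L. K. Gross, J. Yu, Comparison study of dynamics in one-sided and two-sided solid-combustion models, *SIAM J. Appl. Math.* 70 (2010).
5. M. Frankel, V. Roytburd, A free boundary problem modeling thermal instabilities: stability and bifurcation, *J. Dynam. Differential Equations* 6 (1994).
6. M. Frankel, V. Roytburd, Dynamics of SHS in periodic media, *Nonlinear Anal.* 63 (2005).
7. A. Yu. Goldin, A. R. Kasimov, Synchronization of detonations: Arnold tongues and devil's staircases, *J. Fluid Mech.* 946 (2022).
8. A. Matson, L. Kagan, C.-M. Brauner, G. Sivashinsky, P. V. Gordon, On dynamics of gasless combustion in slowly varying periodic media, *Combust. Flame* 267 (2024), 113573.
9. R. Monneau, G. S. Weiss, Pulsating traveling waves in the singular limit of a reaction–diffusion system in solid combustion, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 1207–1222.
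10. V. I. Arnold, Remarks on the perturbation theory for problems of Mathieu type, *Russian Math. Surveys* 38 (1983).
11. J.-M. Gambaudo, Perturbation of a Hopf bifurcation by an external time-periodic forcing, *J. Differential Equations* 57 (1985).
12. K. Lu, Q. Wang, L.-S. Young, Strange attractors for periodically forced parabolic equations, *Mem. Amer. Math. Soc.* 224 (2013).
13. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge, 1990, Chapters 2 and 7.
14. J. E. Marsden, M. McCracken, *The Hopf Bifurcation and Its Applications*, Springer, 1976.
15. X.-Y. Chen, J. K. Hale, B. Tan, Invariant foliations for $C^1$ semigroups in Banach spaces, *J. Differential Equations* 139 (1997).
16. M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Springer, 1977. For Banach spaces, see D. Ruelle, *Elements of Differentiable Dynamics and Bifurcation Theory*, Academic Press, 1989.
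17. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge, 1995, Chapters 11–12.
18. M. R. Herman, Mesure de Lebesgue et nombre de rotation, *Lecture Notes in Math.* 597, Springer, 1977.
19. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge, 2009, Chapter VI.
20. J. Kennedy, J. A. Yorke, Topological horseshoes, *Trans. Amer. Math. Soc.* 353 (2001).
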